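\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ve}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\title{$q$-analogues of Schlesinger systems of arbitrary spectral type\\ and their continuous limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Kawakami's conjecture that every Fuchsian differential system is a continuous limit of linear $q$-difference systems of the corresponding spectral type. We then show that the connection-preserving deformations of these systems converge to the isomonodromic deformation, with no assumption on the rank, the number of singular points or the residues. The convergence persists beyond the movable poles, and in general it fails beyond the fixed singularities. The same argument gives the convergence conjectured by Borodin for the difference Schlesinger equations. Finally, every non-resonant solution of the Schlesinger system is shown to be a limit of meromorphic solutions of its $q$-analogue.
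\end{abstract}

\paragraph{Mathematics Subject Classifications (2020).} 34M55, 34M56, 39A13
\paragraph{Key words.} Schlesinger system, spectral type, connection-preserving deformation, continuous limit, Riemann--Hilbert problem.

\section{Introduction}

The sixth Painlev\'e equation and many of its higher dimensional extensions describe isomonodromic deformations of Fuchsian systems. All such extensions are contained in the Schlesinger system, and they are distinguished by the spectral type of the linear equation. For linear $q$-difference systems the monodromy is replaced by Birkhoff's connection matrix \cite{Bi}. Jimbo and Sakai \cite{JS} obtained $q$-$P_{\mathrm{VI}}$ by deforming a $2\times2$ system with this matrix kept fixed. Spectral types of $q$-difference systems were introduced by Sakai and Yamaguchi \cite{SY}.

Kawakami \cite{K} proposed to construct $q$-analogues of Painlev\'e-type equations by matching the two kinds of spectral types. He conjectured that a Fuchsian system is always a limit of $q$-difference systems of the matching type \cite[Conjecture 3.3]{K}, and he expected the deformation equations to correspond as well. He carried this out for the type $m,m;\,m,m;\,m,m;\,m,m-1,1$. The result is the $q$-matrix $P_{\mathrm{VI}}$ \cite[Theorem 4.3]{K}, whose equations tend to those of the matrix $P_{\mathrm{VI}}$. A degeneration was studied in \cite{K2}, and non-commutative versions of $q$-$P_{\mathrm{VI}}$ and of its hierarchy were constructed in \cite{Do,Bo1,Bo2}.

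In arbitrary rank, difference and $q$-difference Schlesinger equations were introduced by Borodin \cite{Bor}. In the difference case he verified that the equations tend to the Schlesinger system, and he conjectured that the solutions converge for all real times. Dreyfus and Heu \cite{DH} treated $q$-$P_{\mathrm{VI}}$. They recovered the Taylor coefficients of solutions of $P_{\mathrm{VI}}$ from discrete solutions, and left open whether meromorphic solutions have a limit as $q\to1$. Limits of connection matrices are studied in \cite{Sau,Dr}, and the deformations of systems of degree one and their limits in \cite{LTX,Ma}.

The aim of this paper is to carry out Kawakami's programme for all spectral types, at the level of solutions. We obtain the following.
\begin{itemize}
\item Kawakami's conjecture holds for every Fuchsian system, including reducible, resonant and non-semisimple ones (Theorem \ref{thm:conj}).
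\item Every solution of the Schlesinger system is a limit, with error $O(|q-1|)$, of discrete solutions of the $q$-analogue of the same spectral type. This holds up to the first collision of singular points, however many movable poles lie on the way (Theorem \ref{thm:limit}). The range cannot be enlarged in general (Section \ref{sec:sharp}). Borodin's conjecture holds in the same range (Theorem \ref{thm:add}).
\item Every non-resonant solution is a locally uniform limit of meromorphic solutions of the $q$-analogue, on the domain where the singular points lie on distinct $q$-spirals (Theorem \ref{thm:mero}). For these solutions this answers the question of Dreyfus and Heu.
\end{itemize}
We do not describe the limit after a collision, and we do not construct meromorphic solutions in the resonant case.

The first result uses the monodromy of a Fuchsian system with small residues. This device goes back to Lappo-Danilevsky \cite{LD} and was applied to the Deligne--Simpson problem by Kostov \cite{Ko}. The deformation equations of Section \ref{sec:der} are Borodin's, up to conventions; we derive them again in the form that we need. Before the first pole, convergence of discrete solutions is a question about Euler's method. To pass the poles we express many steps of the non-linear system by a single linear factorization problem, in the spirit of Birkhoff \cite{Bi}, Malgrange \cite{Mal} and Krichever \cite{Kr}.

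Section \ref{sec:Sch} recalls the Schlesinger system. In Section \ref{sec:lin} we discuss spectral types and prove Kawakami's conjecture. The deformation equations are derived in Section \ref{sec:der}. Section \ref{sec:CL} treats the continuous limit of discrete solutions, and Section \ref{sec:mero} that of meromorphic solutions.

\section{The Schlesinger system}\label{sec:Sch}

Let $u_0=0$, and let $u=(u_1,\dots,u_n)$ consist of distinct non-zero complex numbers. We consider
\begin{equation}\label{eq:Fuchs}
\frac{dY}{dx}=\cA(x)Y,\qquad \cA(x)=\sum_{j=0}^n\frac{\cA_j}{x-u_j},\qquad \cA_j\in M_m(\C),
\end{equation}
and identify $\cA$ with the tuple $(\cA_0,\dots,\cA_n)$. Put $\cA_\infty=-\sum_{j=0}^n\cA_j$. If $\cA_j$ is semisimple, the multiplicities of its eigenvalues form a partition $\mathcal P_j$ of $m$. The list $\mathcal P_0;\dots;\mathcal P_n;\mathcal P_\infty$ is the spectral type. In general we keep track of the Jordan types instead. The system is \emph{non-resonant} if for each $j=0,\dots,n,\infty$ no two eigenvalues of $\cA_j$ differ by a non-zero integer.

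The Schlesinger system
\begin{equation}\label{eq:Sch}
d\cA_i=\sum_{j\ne i}[\cA_j,\cA_i]\,d\log(u_i-u_j)\qquad(i=0,\dots,n)
\end{equation}
is the integrability condition of
\begin{equation}\label{eq:Pf}
dY=\sum_{j=0}^n\cA_j\,d\log(x-u_j)\,Y.
\end{equation}
It preserves $\cA_\infty$ and the similarity class of each $\cA_j$. We use two classical results.

\begin{prop}[\cite{Mal}; see also \cite{Mi,Sab}]\label{prop:Mal}
{\rm(i)} Every local solution of \eqref{eq:Sch} extends meromorphically to the universal covering of the space of configurations $u$.

{\rm(ii)} Suppose that a holomorphic family of vector bundles on $\PP$, parametrized by a connected complex manifold, has a trivial member. Then the members are trivial outside a possibly empty hypersurface. The global frame with a prescribed holomorphic value at $x=\infty$ is meromorphic in the parameters.
\end{prop}

We write $\sim$ for similarity and omit the identity matrix in expressions such as $x-X$. A meromorphic matrix is a \emph{unit} on a set if it is holomorphic and invertible at every point of the set. Multiplication by units does not change local Smith normal forms.

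\section{Linear $q$-difference systems and their spectral types}\label{sec:lin}

\subsection{Spectral types and roots}

Consider
\begin{equation}\label{eq:qlin}
Y(qx)=A(x)Y(x),\qquad A(x)=A_0+A_1x+\dots+A_nx^n,
\end{equation}
where $A_0$ and $K:=A_n$ are invertible $m\times m$ matrices. A \emph{marking} is a factorization $\det A=(\det K)\,p_1\cdots p_n$ into pairwise coprime monic polynomials of degree $m$. Let $Z_j$ be the set of zeros of $p_j$. The marked systems form an algebraic variety $\cM$. It is smooth, because a marking extends uniquely and holomorphically to nearby $A$.

The module $N=\C[x]^m/A(x)\C[x]^m$ is the direct sum of the $m$-dimensional modules $N_j=N/p_jN$. Let $J_j$ be the multiplication by $x$ on $N_j$, and let $L_j:\C^m\to N_j$ be the natural map. At the points of $Z_j$ the matrix $A(x)$ has the same elementary divisors as $x-J_j$. Suppose that $A_0$, $K$ and the $J_j$ are semisimple. Then the spectral type $(S_0;S_\infty;S_{\mathrm{div}})$ of \cite{SY,K} consists of the multiplicities of the eigenvalues of $A_0$, of $K$, and of $J_1,\dots,J_n$, respectively.

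A matrix $X$ is a \emph{left root} of $A$ if $A(x)=(x-X)\tilde A(x)$ with $\tilde A$ polynomial. By division with remainder, this means $\sum_lX^lA_l=O$. Right roots are defined similarly. We use the following standard facts on matrix polynomials.

\begin{lem}\label{lem:root}
{\rm(i)} The variety $\cM$ is irreducible.

{\rm(ii)} A left root $X_j$ with characteristic polynomial $p_j$ exists on a Zariski open subset of $\cM$. It is unique, it depends regularly on $A$, and $X_j\sim J_j$. The same holds for right roots.
\end{lem}

\begin{proof}
(i) Choose bases of the $N_j$, and put $J=\bigoplus J_j$ and $L=\sum L_j:\C^m\to N$. Since $K$ is invertible, the polynomial vectors of degree less than $n$ map isomorphically onto $N$. Thus $(L,JL,\dots,J^{n-1}L)$ is invertible, and the relation $\sum_lJ^lLA_l=O$ determines $A$ from $(J,L,K)$. Conversely, this relation defines a marked system whenever $K$, $J$ and $(L,\dots,J^{n-1}L)$ are invertible and the $J_j$ have disjoint spectra. Hence $\cM$ is the image of a Zariski open subset of an affine space.

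(ii) If $L_j$ is invertible, the same relation shows that $L_j^{-1}J_jL_j$ is a left root. Conversely, a left root $X_j$ gives a surjection $N\to\C[x]^m/(x-X_j)\C[x]^m\cong\C^m$. It identifies $N_j$ with $\C^m$, $L_j$ with $I$, and $J_j$ with $X_j$. Since the $N_j$ form an algebraic vector bundle on $\cM$, the assertions follow. For right roots, transpose.
\end{proof}

Put $w_u(x)=\prod_{j=1}^n(x-u_j)$. The scalar system $w_uI$ has the roots $u_jI$. A system close to $w_uI$ will always be marked by letting $Z_j$ consist of the zeros near $u_j$. By the lemma, it has all its left and right roots.

\subsection{Correspondence of spectral types}

Let $q=e^\ve$ with $\ve\neq0$ small. Given $A$ and $u$, we put $\hat A=A/w_u$ and define the tuple $\cR=\cR[A,u]$ by
\begin{equation}\label{eq:R}
\hat A(x)=I+\ve x\cR(x),\qquad \cR(x)=\sum_{j=0}^n\frac{\cR_j}{x-u_j}.
\end{equation}
This is an affine bijection between polynomial matrices of degree at most $n$ and tuples. Let $f$ be a scalar solution of $f(qx)=f(x)/w_u(x)$. For $|q|<1$ one may take $f=x^c\prod_j(x/u_j;q)_\infty$ with $q^cw_u(0)=1$. Then $Z=fY$ satisfies
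\[
\frac{Z(x)-Z(qx)}{(1-q)x}=\frac{\ve}{q-1}\,\cR(x)Z(x).
\]
So \eqref{eq:qlin} tends to \eqref{eq:Fuchs} precisely when $\cR[A,u]\to\cA$. Kawakami's conjecture asserts that this limit can be achieved with
\begin{equation}\label{eq:type}
S_0=\mathcal P_0,\qquad S_\infty=\mathcal P_\infty,\qquad S_{\mathrm{div}}=\mathcal P_1,\dots,\mathcal P_n
\end{equation}
and $Z_j\to\{u_j\}$. The choice $\cR=\cA$ does not have the required multiplicities in general. We correct it by means of the monodromy.

\begin{prop}\label{prop:Psi}
There is a biholomorphic map $\Psi$ from a neighbourhood of $\cA=0$ onto a neighbourhood of $w_uI$ in the space of polynomial matrices of degree at most $n$, with the following properties. The matrix $A=\Psi(\cA)$ satisfies
\[
K=e^{-\cA_\infty},\qquad A_0\sim w_u(0)e^{\cA_0},\qquad J_j\sim u_je^{-\cA_j},
\]
and $\hat A(x)=I+x\cA(x)+O(\|\cA\|^2)$.
\end{prop}

\begin{proof}
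Consider the system $dY/dx=-(2\pi i)^{-1}\cA(x)Y$ for small $\cA$. Fix a base point $x_*$ and simple positive loops around the singular points, chosen so that the monodromy matrices of the solution with $Y(x_*)=I$ satisfy
\begin{equation}\label{eq:mon}
M_1\cdots M_nM_\infty M_0=I.
\end{equation}
Small residues are non-resonant. Hence at $u_j$ there is a solution $(I+O(x-u_j))(x-u_j)^{-\cA_j/2\pi i}$ which is holomorphic in $\cA$. The same is true at $\infty$ in the coordinate $1/x$. Let $g_j$ be the value of this solution after continuation to $x_*$ along the tail of the $j$-th loop. Then $M_j=g_je^{-\cA_j}g_j^{-1}$, and $g_j$ is holomorphic in $\cA$ with $g_j=I$ at $\cA=0$.

Conjugating all the matrices by $g_\infty^{-1}$, we keep \eqref{eq:mon} and obtain
\[
M_\infty=e^{-\cA_\infty},\qquad M_j\sim e^{-\cA_j},\qquad M_j=I-\cA_j+O(\|\cA\|^2).
\]
Now define
\[
\Psi(\cA)(x)=(x-u_1M_1)\cdots(x-u_nM_n)M_\infty .
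\]
The leading coefficient is $M_\infty$. By \eqref{eq:mon} the constant term is $w_u(0)M_0^{-1}$. Near $u_j$ all factors except $x-u_jM_j$ are units, so $J_j\sim u_jM_j$. Finally,
\[
\frac{\Psi(\cA)(x)}{w_u(x)}=I+\sum_{j=1}^n\frac{u_j\cA_j}{x-u_j}-\cA_\infty+O(\|\cA\|^2)=I+x\cA(x)+O(\|\cA\|^2).
\]
The linear part is bijective, so the inverse function theorem applies.
\end{proof}

We apply the proposition to $\ve\cA$.

\begin{thm}\label{thm:conj}
Let \eqref{eq:Fuchs} be any Fuchsian system. For small $\ve$, the matrix $A=\Psi(\ve\cA)$ is holomorphic in $\ve$ and satisfies
\begin{equation}\label{eq:data}
K=q^{-\cA_\infty},\qquad A_0\sim w_u(0)\,q^{\cA_0},\qquad J_j\sim u_j\,q^{-\cA_j},
\end{equation}
and $\cR[A,u]=\cA+O(\ve)$. In particular, Conjecture~3.3 of \cite{K} is true. Conversely, every family with $\cR[A,u]\to\cA$ has the form $A=\Psi(\ve\cA')$ with $\cA'\to\cA$.
\end{thm}

\begin{proof}
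Both directions follow from Proposition \ref{prop:Psi}. The exponential map preserves Jordan types near $O$, so \eqref{eq:data} implies \eqref{eq:type} when the residues are semisimple.
\end{proof}

\section{Derivation of the $q$-analogue of the Schlesinger system}\label{sec:der}

\subsection{Determination of $B(x)$}

Let $0<|q|<1$ and fix $j$. We deform $A\in\cM$ into a system $\overline A$ in which $Z_j$ is replaced by $qZ_j$ and the other $Z_i$ are unchanged. As in \cite{JS} and \cite[Sections 3.1 and 4.3]{K}, the preservation of the connection matrix is expressed by the compatibility condition
\begin{equation}\label{eq:CC}
\overline A(x)B(x)=B(qx)A(x).
\end{equation}
Here $B$ is rational, $B(\infty)=I$, and $B(x)/x$ is a unit at $x=0$.

\begin{prop}\label{prop:B}
Assume that distinct zeros of $\det A$ lie in distinct $q^\Z$-orbits. Then \eqref{eq:CC} holds for some $B$ if and only if $A$ has the left root $X_j$ and
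\begin{equation}\label{eq:T}
A(x)=(x-X_j)\tilde A(x),\qquad \overline A(x)=\tilde A(x)(x-qX_j).
\end{equation}
In that case $B(x)=x(x-qX_j)^{-1}$.
\end{prop}

\begin{proof}
Sufficiency is checked by substitution. Assume \eqref{eq:CC}. If $A(a)$ and $\overline A(a)$ are invertible, then $B$ is a unit at $a$ if and only if it is a unit at $qa$. On each orbit in $\C^*$, the matrix $B$ is a unit at all but finitely many points. An orbit contains at most one zero of $\det A\det\overline A$, unless it contains a pair $\alpha,q\alpha$ with $\alpha\in Z_j$. Propagating from both ends of each orbit, we see that $B$ is a unit on $\C^*\setminus qZ_j$.

Thus $E(x)=xB(qx)^{-1}$ is a unit on $\C\setminus Z_j$. On $Z_j$ the matrix $E^{-1}A=x^{-1}\overline AB$ is a unit. Hence $E$ is a polynomial and $E(x)/x\to I$ at infinity. So $E=x-X$, where $X$ is a left root with characteristic polynomial $p_j$.
\end{proof}

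\subsection{The deformation equations}

For any $q\ne0$, define $T_jA=\overline A$ by \eqref{eq:T}. This makes sense when $X_j$ exists and $qZ_j$ is disjoint from the other $Z_i$. The inverse map is obtained from the right root $qX_j$. By Lemma \ref{lem:root}, $T_j$ is therefore a birational transformation of $\cM$. We read off from \eqref{eq:T} that
\begin{equation}\label{eq:shift}
\overline K=K,\qquad \overline A_0\sim qA_0,\qquad \overline J_j\sim qJ_j,\qquad \overline J_i\sim J_i\quad(i\ne j).
\end{equation}

Let $A$ be generic and $i\ne j$. The matrix $\Delta=X_i-X_j$ is invertible, since it is so for scalar systems. Put $X_i'=\Delta^{-1}X_i\Delta$ and $X_j'=\Delta^{-1}X_j\Delta$. From
\[
O=\sum_lX_i^lA_l=\sum_lX_i^l\Delta\tilde A_l
\]
we see that $X_i'$ is a left root of $\tilde A$, and hence of $T_jA$. Since $X_i'-X_j'=\Delta$, we have
\[
Q(x):=(x-X_j)(x-X_i')=(x-X_i)(x-X_j').
\]
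Writing $A=QA'$, we obtain $T_iT_jA=q^2A'(x)Q(x/q)$. This is symmetric in $i$ and $j$.

Next, factor $A$ as $(x-W_1)\cdots(x-W_n)K$, where $W_j$ has characteristic polynomial $p_j$. Applying $T_1,\dots,T_n$ in turn gives
\[
K(x-qW_1)\cdots(x-qW_n)=q^nKA(x/q)K^{-1}.
\]
We arrive at the following form of Borodin's equations \cite[(3q)--(6q)]{Bor}.

\begin{thm}\label{thm:qSch}
The maps $T_1,\dots,T_n$ are commuting birational transformations of $\cM$. They act on the spectral data by \eqref{eq:shift}, and so preserve every spectral type. The left roots satisfy
\[
T_j(X_i)=(X_i-X_j)^{-1}X_i(X_i-X_j)\quad(i\ne j),\qquad T_1\cdots T_n(X_i)=qKX_iK^{-1}.
\]
\end{thm}

We call this the \emph{$q$-Schlesinger system} and write $T^k=T_1^{k_1}\cdots T_n^{k_n}$ for $k\in\Z^n$. The case treated in \cite{K} has even rank, $n=2$, $Z_1=\{a_1t,a_2t\}$ and $Z_2=\{a_3,a_4\}$. By Proposition \ref{prop:B}, the $q$-matrix $P_{\mathrm{VI}}$ is the map $T_1$ for that spectral type, written in coordinates.

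For later use we record the gauge transformation for $\hat A$. If $u_j$ is replaced by $qu_j$ when $T_j$ is applied, then
\begin{equation}\label{eq:b}
\widehat{T_jA}(x)=b(qx)\hat A(x)b(x)^{-1},\qquad b(x)=(x-qu_j)(x-qX_j)^{-1},
\end{equation}
and
\begin{equation}\label{eq:bA}
b(x)\hat A(x/q)=\tilde A(x/q)\prod_{1\le i\le n,\ i\ne j}(x/q-u_i)^{-1}.
\end{equation}

\section{Continuous limit}\label{sec:CL}

Fix $\omega\in\C$ with $|\omega|=1$. Let $\ve=h\omega$ with $h>0$, and $q=e^\ve$. Put $u_j(s)=u_je^{s_j}$ for $s\in\C^n$. The map $T^k$ moves $u$ to $u(k\ve)$, so the discrete times fill the real subspace $\omega\R^n$ as $h\to0$.

Let $\Omega$ be the connected component of $0$ in
\[
\{s\in\omega\R^n\mid u_1(s),\dots,u_n(s)\text{ are distinct}\}.
\]
This set is the complement of a locally finite family of hyperplanes, so $\Omega$ is convex. If the spirals $u_je^{\omega\R}$ are distinct, then $\Omega=\omega\R^n$.

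Let $\cA(s)$ be a solution of \eqref{eq:Sch} holomorphic at $s=0$. By Proposition \ref{prop:Mal}(i), it is meromorphic near $\Omega$. Let $\Sigma\subset\Omega$ be the set of points where it is not holomorphic. A non-zero holomorphic function cannot vanish on an open piece of $\omega\R^n$, so $\Sigma$ is nowhere dense. It may well disconnect $\Omega$.

\begin{thm}\label{thm:limit}
For every compact set $\mathcal K\subset\Omega\setminus\Sigma$ there are $c,C>0$ with the following property. Suppose that
\[
\delta:=h+\|\cR[A,u]-\cA(0)\|<c.
\]
Then, for every $k\in\Z^n$ with $k\ve\in\mathcal K$, the rational map $T^k$ is holomorphic at $A$, it shifts the spectral data according to \eqref{eq:shift}, and
\[
\|\cR[T^kA,u(k\ve)]-\cA(k\ve)\|\le C\delta .
\]
In particular, for $A=\Psi(\ve\cA(0))$ the error is $O(h)$, and $T^kA$ has the data \eqref{eq:data} with $u(k\ve)$ in place of $u$.
\end{thm}

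Individual steps of an orbit may be undefined near $\Sigma$. The theorem includes the assertion that such singularities are confined. When all steps are defined, $T^kA$ is the ordinary iterate.

\subsection{A gluing lemma}

The following form of Cartan's lemma is well known.

\begin{lem}\label{lem:glue}
Let $\{U_a\}$ be a finite open covering of $\PP$ such that some neighbourhood of $\infty$ meets only one member. Let $(g_{ab})$ be a holomorphic cocycle with $\|g_{ab}-I\|\le\delta$. If $\delta$ is small, there are units $R_a$ on $U_a$ with
\[
R_b=R_ag_{ab},\qquad R_a=I+O(\delta),
\]
and with value $I$ at $\infty$. The constants depend only on the covering and on $m$. The $R_a$ are holomorphic in any parameters on which the cocycle depends holomorphically.
\end{lem}

\begin{proof}
Take a smooth partition of unity $\{\chi_b\}$ and put $f_a=\sum_b\chi_bg_{ba}$. Then $f_b=f_ag_{ab}$, $f_a=I+O(\delta)$ and $\bar\partial f_a=O(\delta)$. So $\mu=(\bar\partial f_a)f_a^{-1}$ is globally defined, is $O(\delta)$, and is supported in a fixed compact subset of $\C$. The Neumann series for the Cauchy transform solves $\bar\partial\phi+\phi\mu=0$ with $\phi(\infty)=I$ and $\phi=I+O(\delta)$. Put $R_a=\phi f_a$.
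\end{proof}

\subsection{Passing a pole}

Fix $s^0\in\Omega$ and put $D_j(\rho)=\{u_j(s^0)e^z\mid |z|\le\rho\}$. Choose $r$ with $0<10r<\pi$ such that the discs $D_j(10r)$ are disjoint, and let
\[
\mathcal D=\{s\in\C^n\mid \max_j|s_j-s^0_j|<r\}.
\]
The important point is that $r$ depends only on the positions of the singular points, and not on the residues.

\begin{prop}\label{prop:step}
Let $\cA(s)$ be a meromorphic solution on $\mathcal D$ which is holomorphic at $s^0$ and at $s^1\in\mathcal D$. Suppose that $s$ is close to $s^0$, that $s'=s+k\ve$ is close to $s^1$, and that
\[
\delta:=h+\|\cR[A,u(s)]-\cA(s)\|
\]
is small. Then $T^k$ is holomorphic at $A$, it shifts the spectral data according to \eqref{eq:shift}, and $\cR[T^kA,u(s')]=\cA(s')+O(\delta)$. The constants are independent of $s,k,h$ and $A$.
\end{prop}

\begin{proof}
Let $E_j$ be the closed annulus between the boundaries of $D_j(4r)$ and $D_j(7r)$. Put $\sigma=s'-s$, so that $|\sigma_j|<2r$. For small $\delta$, the set $q^lZ_j$ and the point $q^lu_j(s)$ lie in $D_j(3r/2)$ for every integer $l$ between $0$ and $k_j$.

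\smallskip
\emph{Step 1: the differential equation.} The complement of the poles in $\mathcal D$ is connected. Join $s$ to $s'$ by a path $s(\tau)$ in this complement. We use a fixed path from $s^0$ to $s^1$ together with two short segments, so that all bounds below are uniform. Consider three transport matrices of the integrable system \eqref{eq:Pf}:
\begin{itemize}
\item $\cB(x)$, along $\tau\mapsto(x,s(\tau))$;
\item $\cH_j(x)$, along $\tau\mapsto(xe^{s_j(\tau)-s'_j},s(\tau))$;
\item $\Phi_j(x)$, from $(x,s)$ to $(xe^{-\sigma_j},s)$ along the spiral arc.
\end{itemize}
The matrix $\cB$ is a unit outside $\bigcup D_j(r)$, including at $0$ and $\infty$. It satisfies $\cB(\infty)=I$ and
\begin{equation}\label{eq:Bgauge}
\partial_x\cB=\cA(x,s')\cB-\cB\cA(x,s).
\end{equation}
Along the second path, the form $d\log(x-u_j)$ pulls back to $ds_j$, and the other terms of \eqref{eq:Pf} are regular for $x\in D_j(7r)$. Hence $\cH_j$ is a unit on the whole disc $D_j(7r)$.

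For $x\in E_j$, the first coordinates of all three paths stay in the disc $\{xe^\zeta\mid|\zeta|<2r\}$, which contains no singular point. The first path is therefore homotopic to the third followed by the second, and
\begin{equation}\label{eq:fact}
\cB=\cH_j\Phi_j\quad\text{on }E_j.
\end{equation}

\smallskip
\emph{Step 2: the $q$-difference equation.} Let $\hat A=A/w_{u(s)}$. Define $\hat A^{[l]}$ for $l\in\Z$ by $\hat A^{[0]}=I$ and
\begin{equation}\label{eq:cocycle}
\hat A^{[l+1]}(x)=\hat A(q^lx)\hat A^{[l]}(x)=\hat A^{[l]}(qx)\hat A(x).
\end{equation}
On $E_j$, the matrix $\hat A^{[-k_j]}$ is a product of at most $2r/h$ factors. By \eqref{eq:R}, each factor is $I+O(h)$ and differs by $O(h\delta)$ from the transport of $dY/dx=\cA(x,s)Y$ along the corresponding step. Telescoping gives $\hat A^{[-k_j]}=\Phi_j+O(\delta)$ on $E_j$.

Let $U_0$ be the complement of $\bigcup D_j(4r)$, and let $U_j$ be the interior of $D_j(7r)$. Put $F_0=\cB$ and $F_j=\cH_j\hat A^{[-k_j]}$. By \eqref{eq:fact}, the cocycle $F_aF_b^{-1}$ is $I+O(\delta)$. By Lemma \ref{lem:glue}, the matrices $R_aF_a$ glue to a rational matrix $B$ such that
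\begin{equation}\label{eq:RH}
B(\infty)=I,\qquad B\text{ is a unit on }U_0,\qquad H_j:=B\,(\hat A^{[-k_j]})^{-1}\text{ is a unit on }U_j.
\end{equation}
Moreover $B=\cB+O(\delta)$ on $U_0$, and $B$ is holomorphic in $A$. By Liouville's theorem, \eqref{eq:RH} determines $B$.

Put $\hat A'(x)=B(qx)\hat A(x)B(x)^{-1}$. This is a unit outside $\bigcup D_j(5r)$. Its value at $\infty$ is $K$, and its value at $0$ is similar to $\hat A(0)$. On $D_j(6r)$, formula \eqref{eq:cocycle} gives
\[
\hat A'(x)=H_j(qx)\,\hat A(q^{-k_j}x)\,H_j(x)^{-1}.
\]
Hence $A'=w_{u(s')}\hat A'$ is a polynomial of degree $n$ with the required spectral data. On a large circle, Cauchy's estimates and \eqref{eq:Bgauge} give
\[
\hat A'=I+\ve x\bigl(\partial_xB+B\cA(x,s)\bigr)B^{-1}+O(h\delta)=I+\ve x\cA(x,s')+O(h\delta).
\]
Thus $\cR[A',u(s')]=\cA(s')+O(\delta)$.

\smallskip
\emph{Step 3: $A'=T^kA$.} Choose a lattice path from $0$ to $k$ that is monotone in each coordinate. Since $\cM$ is irreducible and the $T_j$ are birational, all steps along the path are defined for a dense set of $A$. Take such an $A$. For $l$ on the path, define $B_l$ by $B_0=I$ and $B_{l+e_j}=bB_l$. Here $b$ is the matrix \eqref{eq:b} for $T^lA$ and $u(s+l\ve)$, and the rule is read backwards for a negative step. Then
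\[
\widehat{T^lA}(x)B_l(x)=B_l(qx)\hat A(x).
\]
Also $B_l(\infty)=I$, and $B_l$ is a unit outside $\bigcup D_j(2r)$. In particular $H_{l,j}=B_l(\hat A^{[-l_j]})^{-1}$ is a unit on $E_j$.

We claim that $H_{l,j}$ is a unit on $D_j(7r)$. This is clear for $l=0$. A step in a direction $i\neq j$ multiplies $H_{l,j}$ by a unit on $D_j(7r)$. For the direction $j$, formula \eqref{eq:cocycle} gives
\[
H_{l+e_j,j}(x)=\bigl\{b(x)\,\widehat{T^lA}(x/q)\bigr\}\,H_{l,j}(x/q).
\]
By \eqref{eq:bA}, the factor in braces is a unit on $D_j(7r)$. So if one of the two matrices $H$ is a unit on $D_j(7r)$, the other is a unit on $D_j(6r)$, and hence on $D_j(6r)\cup E_j=D_j(7r)$. This proves the claim.

Thus $B_k$ satisfies \eqref{eq:RH}. It follows that $B_k=B$ and $T^kA=A'$ for a dense set of $A$. Since $A'$ is holomorphic in $A$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
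Let $s^*\in\mathcal K$. The segment from $0$ to $s^*$ is a compact subset of $\Omega$. Hence a single $r$ is admissible for all base points near this segment. Since $\Sigma$ is nowhere dense, we can choose points $0=s^0,s^1,\dots,s^\nu=s^*$ of $\Omega\setminus\Sigma$ near the segment, with consecutive distances less than $r$.

Suppose that $k\ve$ is close to $s^*$. Put $k^0=0$ and $k^\nu=k$, and choose the other $k^i\in\Z^n$ so that $k^i\ve=s^i+O(h)$. Apply Proposition \ref{prop:step} to the maps $T^{k^i-k^{i-1}}$ in succession. The number $\nu$ is independent of $h$, so the error remains $O(\delta)$. This proves the theorem in a neighbourhood of $s^*$. Finitely many such neighbourhoods cover $\mathcal K$.
\end{proof}

In the notation of \cite{K}, the upper right block of $A(x)$ is a constant matrix times $x-F$. So the theorem gives the convergence of the variable $F$ of the $q$-matrix $P_{\mathrm{VI}}$ wherever that constant matrix, divided by $\ve$, has an invertible limit.

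\subsection{The range of convergence}\label{sec:sharp}

We first show that the set $\Sigma$ has to be excluded.

\begin{prop}
Consider a sequence with $h\to0$, $\cR[A,u]\to\cA(0)$ and $k\ve\to s^*\in\Sigma$, such that $T^k$ is holomorphic at $A$. Then $\|\cR[T^kA,u(k\ve)]\|\to\infty$.
\end{prop}

\begin{proof}
Otherwise the tuples converge along a subsequence. Let $\cA^*(s)$ be the local holomorphic solution of \eqref{eq:Sch} whose value at $s^*$ is the limit. Take $s^1\in\Omega\setminus\Sigma$ close to $s^*$, and let $k'\ve\to s^1$. The tuple attached to $T^{k'}A=T^{k'-k}T^kA$ tends to $\cA^*(s^1)$ by Proposition \ref{prop:step}, and to $\cA(s^1)$ by Theorem \ref{thm:limit}. By the identity theorem, $\cA=\cA^*$ near $s^*$. This contradicts $s^*\in\Sigma$.
\end{proof}

Next we show that the theorem fails in general beyond the boundary of $\Omega$. Let $m=n=2$, $u=(t,1)$, $0<q<1$ and $\lambda=q^{-1/4}$, and consider
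\[
A(x)=\begin{pmatrix}\lambda^{-2}(x-\lambda t)(x-\lambda)&\gamma x\\0&(x-t)(x-1)\end{pmatrix}.
\]
Its first left root is
\[
X_1=\begin{pmatrix}\lambda t&\gamma\lambda t/(1-\lambda t)\\0&t\end{pmatrix}.
\]
By \eqref{eq:T}, the map $T_1$ replaces $t$ by $qt$ and $\gamma$ by $\gamma(1-qt/\lambda)/(1-\lambda t)$. Start from $t=2$ and $\gamma=\ve$, so that $\cR[A,u]$ converges as $q\to1$. After $k$ steps we have $t=2q^k$ and
\[
\frac{\gamma}{\ve}=\prod_{l=0}^{k-1}\frac{1-2q^{l+5/4}}{1-2q^{l-1/4}} .
\]
For $t>1$ this tends to $(t-1)^{3/2}$.

Now let $2q^k$ stay near a fixed $t\in(0,1)$. The product has a zero when $q^{l+5/4}=1/2$ and a pole when $q^{l-1/4}=1/2$. These values of $q$ are distinct, and both kinds accumulate at $1$. Choosing $q$ very close to them, we obtain sequences $q\to1$ along which all steps are defined and $\gamma/\ve$ tends to $0$ or to $\infty$. So there is no limit after the collision at $t=1$.

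\subsection{The difference Schlesinger equations}

The same proof applies to $Y(x+\ve)=A(x)Y(x)$ with $\ve=h>0$. Here $A_0$ need not be invertible, and
\[
T_j:\ (x-X_j)\tilde A(x)\longmapsto\tilde A(x)(x-X_j-\ve).
\]
Put $u_j(s)=u_j+s_j$, and define $\Omega\subset\R^n$ as before. Thus $\Omega=\R^n$ if the numbers $\im u_j$ are distinct. The system \eqref{eq:Pf} is replaced by
\[
dY=\Bigl(\mathcal C\,dx+\sum_{j=1}^n\cA_j\,d\log(x-u_j)\Bigr)Y
\]
with $\mathcal C$ constant, and \eqref{eq:R} is replaced by
\[
\hat A=I+\ve\Bigl(\cR_*+\sum_{j=1}^n\frac{\cR_j}{x-u_j}\Bigr).
\]
Let $\cA(s)=(\mathcal C,\cA_1(s),\dots,\cA_n(s))$ be a solution of the integrability condition that is holomorphic at $0$ and meromorphic near $\Omega$. The latter property is the Painlev\'e property recalled in \cite[Section 5]{Bor}.

\begin{thm}\label{thm:add}
In this setting, the holomorphy of $T^k$ and the estimate of Theorem \ref{thm:limit} hold on compact subsets of $\Omega\setminus\Sigma$.
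\end{thm}

\begin{proof}
In Section \ref{sec:der} and in the proof of Proposition \ref{prop:step}, replace $q^lx$ by $x+l\ve$, $qX$ by $X+\ve$, $xe^\zeta$ by $x+\zeta$, and $\ve x$ by $\ve$. The $D_j(\rho)$ become Euclidean discs, the point $x=0$ plays no role, and $b(x)=(x-u_j-\ve)(x-X_j-\ve)^{-1}$. The term $\mathcal C\,dx$ does not contribute to $\cB$, so $\cB(\infty)=I$ still holds. Along the path defining $\cH_j$, the form $d\log(x-u_j)$ pulls back to zero, so $\cH_j$ is again a unit on the disc. All other steps are unchanged.
\end{proof}

In the variable $z=x/\ve$, Borodin's matrices $B_j(k)$ are the right roots of $T^{-k}A$. The map from $A$ to $K$ and the right roots is biholomorphic near $w_uI$. For bounded $\cR$ it is given by $K=I+\ve\cR_*$ and by the roots $u_j-\ve\cR_j+O(\ve^2)$. Theorem \ref{thm:add} therefore says the following. If $(K-I)/\ve\to\mathcal C$ and $B_j(0)-u_j/\ve\to-\cA_j(0)$, then
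\[
B_j(k)+k_j-u_j/\ve\longrightarrow-\cA_j(s)\qquad\text{as }\ve\to0,\quad -k\ve\to s\in\Omega\setminus\Sigma .
\]
This is the convergence conjectured in the introduction of \cite{Bor}.

\section{Meromorphic solutions}\label{sec:mero}

In this section $\operatorname{Re}\omega<0$, so that $|q|<1$. We use the coordinate $y$ given by $x=e^{\omega y}$. The shift $x\mapsto qx$ becomes $y\mapsto y+h$, and the $q$-spirals become horizontal lines. The function $x$ has the period $\tau=-2\pi i/\omega$, with $\im\tau>0$.

Write $u_j=e^{\omega\xi_j}$, and extend the indices to $\Z$ by $\xi_{j+n}=\xi_j+\tau$. For $d\ge0$ put
\[
\cT_d=\{\xi=(\xi_1,\dots,\xi_n)\in\C^n\mid\im(\xi_{j+1}-\xi_j)>d\text{ for all }j\in\Z\}.
\]
These sets are convex and invariant under real translations. Let $\cA(\xi)$ be a non-resonant solution of \eqref{eq:Sch}, meromorphic on $\cT_0$. Let $\rho$ be $1$ plus the largest modulus of an eigenvalue of $\cA_1,\dots,\cA_n$.

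\begin{thm}\label{thm:mero}
For all small $h$ there is a family $A(x;\xi)$, meromorphic in $\xi\in\cT_{2\rho h}$, which has the spectral data \eqref{eq:data} and satisfies
\[
A(\,\cdot\,;\xi+he_j)=T_jA(\,\cdot\,;\xi)\qquad(j=1,\dots,n).
\]
As $h\to0$, we have $\cR[A(\,\cdot\,;\xi),u]=\cA(\xi)+O(h)$ locally uniformly on $\cT_0$ outside the poles of $\cA$.
\end{thm}

For $u=(t,1)$, the domain $\cT_0$ corresponds to the whole $t$-plane cut along the spiral through $1$. In particular, the theorem applies there to $P_{\mathrm{VI}}$ and to the matrix $P_{\mathrm{VI}}$.

We first write down a connection matrix in terms of the monodromy, and then solve Birkhoff's inverse problem for it. The construction reverses Sauloy's confluence \cite{Sau}, in which the connection matrix tends to a piecewise constant matrix.

\subsection{The connection matrix}

Let $\cY_-$ be the solution of \eqref{eq:Fuchs} normalized at $x=\infty$, defined on the $y$-plane cut along the right half-lines $\xi_j+\R_{\ge0}$. Let $\cY_+$ be the solution on the plane cut along the left half-lines $\xi_j+\R_{\le0}$ that agrees with $\cY_-$ for $\im\xi_0<\im y<\im\xi_1$. By non-resonance,
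\[
\cY_+=H_0\,x^{\Lambda_0},\qquad \cY_-=H_\infty\,x^{\Lambda_\infty},\qquad \cY_+=H_{(j)}\,(y-\xi_j)^{\Lambda_{(j)}}
\]
near $x=0$, $x=\infty$ and $y=\xi_j$, respectively. The matrices $H$ are units there, and $H_\infty(\infty)=I$. The last power is the principal branch. Moreover $\Lambda_0\sim\cA_0$, $\Lambda_\infty=-\cA_\infty$, and $\Lambda_{(j)}\sim\cA_j$ for $1\le j\le n$.

Define $C_j$ by $\cY_-=\cY_+C_j$ for $\im\xi_j<\im y<\im\xi_{j+1}$, and define $N_\pm$ by $\cY_\pm(y+\tau)=\cY_\pm(y)N_\pm$. Then
\begin{equation}\label{eq:C}
C_{j-1}=e^{2\pi i\Lambda_{(j)}}C_j,\qquad C_{j+n}=N_+^{-1}C_jN_-,\qquad \Lambda_{(j+n)}=N_+^{-1}\Lambda_{(j)}N_+ .
\end{equation}
Near $\xi_j$ we have $\cY_-=H_{(j)}(\xi_j-y)^{\Lambda_{(j)}}e^{\pi i\Lambda_{(j)}}C_j$. By isomonodromy, $C_j$ and $N_\pm$ are independent of $\xi$. So are the matrices $\Lambda$, because a non-resonant $\Lambda$ is determined by its eigenvalues and by $e^{2\pi i\Lambda}$.

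Put $\zeta_j=(y-\xi_j)/h$ and $z_j=e^{2\pi i\zeta_j}$, and define
\[
\ell_j=\frac{z_jC_{j-1}-C_j}{z_j-1}=\frac{\sin\pi(\zeta_j+\Lambda_{(j)})}{\sin\pi\zeta_j}\,e^{\pi i\Lambda_{(j)}}C_j .
\]
This matrix is exponentially close to $C_j$ above the horizontal line through $\xi_j$, and to $C_{j-1}$ below it. Set
\[
P_j^{<}=\cdots(\ell_{j-2}C_{j-2}^{-1})(\ell_{j-1}C_{j-1}^{-1}),\qquad
P_j^{>}=(C_j^{-1}\ell_{j+1})(C_{j+1}^{-1}\ell_{j+2})\cdots .
\]
By \eqref{eq:C}, the norms $\|C_i^{\pm1}\|$ grow at most exponentially in $|i|$, at a rate independent of $h$. On the other hand $|z_{i+n}/z_i|=e^{2\pi\im\tau/h}$. Hence both products converge for small $h$. For $\xi\in\cT_{2\rho h}$ they are units on the strip
\[
V_j=\{y\mid\im\xi_{j-1}+\rho h<\im y<\im\xi_{j+1}-\rho h\},
\]
and these strips cover the plane. For $\xi$ in a compact subset of $\cT_0$, they are $I+O(e^{-c/h})$ on compact sets strictly between the lines through $\xi_{j-1}$ and $\xi_{j+1}$.

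The matrix $P=P_j^{<}\ell_jP_j^{>}$ is independent of $j$. It is $h$-periodic in $y$ and in each of $\xi_1,\dots,\xi_n$, and it satisfies $P(y+\tau)=N_+^{-1}P(y)N_-$.

We also need the local models
\[
G_j^+=h^{\Lambda_{(j)}}\frac{\Gamma(\zeta_j+\Lambda_{(j)})}{\Gamma(\zeta_j)},\qquad
G_j^-=h^{\Lambda_{(j)}}\,\Gamma(1-\zeta_j)\,\Gamma(1-\zeta_j-\Lambda_{(j)})^{-1}.
\]
The matrix $G_j^+$ is a unit outside the $\rho h$-neighbourhood of the left half-line from $\xi_j$. The same holds for $G_j^-$ and the right half-line. The functional equation and the reflection formula give
\begin{equation}\label{eq:G}
G_j^+(y+h)=\Bigl(I+\frac{h\Lambda_{(j)}}{y-\xi_j}\Bigr)G_j^+(y),\qquad G_j^+\ell_j=G_j^-e^{\pi i\Lambda_{(j)}}C_j .
\end{equation}
On compact sets avoiding the respective half-lines, Stirling's formula gives
\begin{equation}\label{eq:Stirling}
G_j^\pm=\bigl(\pm(y-\xi_j)\bigr)^{\Lambda_{(j)}}(I+O(h)).
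\end{equation}

\subsection{The inverse problem}

\begin{proof}[Proof of Theorem \ref{thm:mero}]
We look for a meromorphic matrix $Y(y)$ with $Y(y+\tau)=Y(y)N_+$ such that
\begin{itemize}
\item[(a)] $Yx^{-\Lambda_0}$ is a unit at $x=0$;
\item[(b)] $YPx^{-\Lambda_\infty}$ is a unit at $x=\infty$, with value $I$ there;
\item[(c)] $YP_j^{<}(G_j^+)^{-1}$ is a unit on $V_j$ for every $j$.
\end{itemize}
The conditions (c) for $j$ and $j+n$ are equivalent by \eqref{eq:C}. On $V_j\cap V_{j+1}$, all the multipliers in (c) are units. Far to the right in $V_j$, the matrix $P_j^<(G_j^+)^{-1}$ is a unit. Far to the left, so is
\[
G_j^+(P_j^<)^{-1}P=G_j^-e^{\pi i\Lambda_{(j)}}C_jP_j^>.
\]
Thus the conditions agree on overlaps. They define a holomorphic family of vector bundles on $\PP$ over $\cT_{2\rho h}$, and the rows of $Y$ form the normalized global frame.

\smallskip
\emph{Step 1: solvability.} Let $\xi$ vary near a point $\xi^*\in\cT_0$ at which $\cA$ is holomorphic. Fix a small $\kappa>0$. Let $U_+\subset\PP$ be the complement of the closed $\kappa$-neighbourhoods of the left half-lines from the $\xi_j^*$ and of a small closed disc about $x=\infty$. Define $U_-$ in the same way, using the right half-lines and $x=0$. Let $U_j$ be the disc of radius $3\kappa$ about $\xi_j^*$, for $1\le j\le n$. These sets cover $\PP$, and
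\[
F_+=\cY_+,\qquad F_-=\cY_-P^{-1},\qquad F_j=H_{(j)}G_j^+(P_j^<)^{-1}
\]
satisfy (a)--(c) on $U_+$, $U_-$ and $U_j$, respectively.

The set $U_+\cap U_-$ stays away from the horizontal lines and from $x=0,\infty$. So $F_+F_-^{-1}=\cY_+P\cY_-^{-1}$ is $I+O(e^{-c/h})$ there. By \eqref{eq:G} and \eqref{eq:Stirling}, we have $F_jF_\pm^{-1}=I+O(h)$ on $U_j\cap U_\pm$. Lemma \ref{lem:glue} now gives a solution $Y=R_aF_a$ with $R_a=I+O(h)$. By Proposition \ref{prop:Mal}(ii), $Y$ extends meromorphically in $\xi$ to all of $\cT_{2\rho h}$.

\smallskip
\emph{Step 2: the linear system.} Put $\hat A(x)=Y(y+h)Y(y)^{-1}$, which is single-valued in $x$. By (a) and (b), it is holomorphic at $0$ and $\infty$, with $\hat A(0)\sim q^{\cA_0}$ and $\hat A(\infty)=q^{-\cA_\infty}$. By (c) and \eqref{eq:G}, on $V_j$ it is $I+h\Lambda_{(j)}/(y-\xi_j)$ multiplied by units on both sides. Near $\xi_j$, the matrix $y-\xi_j+h\Lambda_{(j)}$ differs from $x-u_jq^{-\Lambda_{(j)}}$ by a unit. Hence $A=w_u\hat A$ is a polynomial with the data \eqref{eq:data}.

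In the situation of Step 1, on a large circle,
\[
\hat A(x)=R_-(qx)\,\cY_-(y+h)\cY_-(y)^{-1}R_-(x)^{-1}=I+\ve x\cA(x,\xi)+O(h^2).
\]
Here we used $R_-=I+O(h)$ and Cauchy's estimates. This proves the convergence.

\smallskip
\emph{Step 3: the deformation.} Let $\xi'=\xi+he_j$ and $b=Y(y;\xi')Y(y;\xi)^{-1}$. The shift does not change $P$, the $P_i^<$ or the strips. It replaces $G_j^+(y)$ by $G_j^+(y-h)$, and fixes $G_i^+$ for $i\not\equiv j \pmod n$. Hence $b$ is rational in $x$, $b(\infty)=I$, and $b$ is a unit outside the image of $V_j$. On $V_j$, the matrix
\[
b(x)\hat A(x/q)=Y(y;\xi')Y(y-h;\xi)^{-1}
\]
is a unit by (c).

So $(x-qu_j)b(x)^{-1}$ is $A(x/q)$ times a unit on $V_j$, and it is a unit at all other points of $\C$. It is therefore a monic polynomial of degree one, and it equals $x-qX_j$, where $X_j$ is the $j$-th left root of $A$. By \eqref{eq:b}, we conclude that $A(\,\cdot\,;\xi')=T_jA(\,\cdot\,;\xi)$.
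\end{proof}

\end{document}
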